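# Critical population and error threshold on the sharp peak landscape for the Wright–Fisher model with recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium of a finite sexual population on the sharp peak landscape. The population consists of $m$ chromosomes of length $\ell$ written with $\kappa$ letters. Each child has two parents, its loci recombine freely, and each locus mutates with probability $q$. The master sequence is $\sigma$ times fitter than the other sequences. We let
$$\ell,m\to+\infty,\qquad \ell q\to a\in\,]0,+\infty[,\qquad m/\ell\to\alpha\in[0,+\infty].$$
Recombination makes the infinite population dynamics bistable, and we decide which stable state is selected. A quasispecies is present if $\alpha(\psi_d-\psi_f)>\ln\kappa$ and absent under the reverse inequality, where $\psi_d$ and $\psi_f$ are the large deviation costs of its destruction and of its formation. In contrast with the asexual case, the error threshold of arbitrarily large populations stays strictly below the deterministic one. Moreover there is a critical advantage $\sigma_c>2$ below which no quasispecies exists, whatever $a$ and $\alpha$ are.

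## 1. Introduction

Eigen's theory [9] describes how much genetic information selection can maintain against copying errors. In its simplest form, one master sequence is $\sigma$ times fitter than all the others, and a replication produces on average $a$ mutations. If $a<\ln\sigma$, an infinite population gathers around the master sequence and forms a quasispecies. Above this error threshold it is disordered. Cerf proved finite population versions of this picture for the Moran model [3] and the Wright–Fisher model [4]. A quasispecies then requires a population proportional to the length of the chromosomes, and Eigen's threshold is recovered for larger populations. Dalmau [7] treated class-dependent landscapes; see also the book [6]. These theorems concern asexual reproduction.

Many populations to which the theory is applied, such as retroviruses and genetic algorithms, do recombine. The corresponding deterministic equations were studied by Boerlijst, Bonhoeffer and Nowak [2], Jacobi and Nordahl [12], Muñoz, Park and Deem [14] and, for two loci, Park and Krug [16]. They are bistable: the quasispecies and the disordered state can both be stable, and the error threshold depends on the initial condition. A finite population has only one equilibrium law, so it must choose between the two states. Ochoa and Harvey [15] examined finite populations by simulation. The closest rigorous work is due to Cerf [5], who follows a genetic algorithm with crossover during a number of generations of order $\ln m$. To our knowledge, the equilibrium had not been determined.

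We solve this problem for free recombination, that is, for the genetic algorithm with uniform crossover. The answer has three features with no asexual counterpart.

- Finding the master sequence is not enough. The quasispecies must also be assembled against recombination, at a cost exponential in $m$. The critical curve involves the difference of two costs.
- For large populations, the error threshold is the point where this difference changes sign. It lies strictly inside the region of bistability.
- No quasispecies exists unless the master sequence is more than twice as fit as its competitors, although the deterministic model has one for any $\sigma>1$ when $a$ is small.

The factor two has a simple origin. A heavily mutated chromosome takes part on average in $2/\overline w$ matings, where $\overline w$ is the mean fitness, and its children are still heavily mutated. If $\overline w<2$, a small family of such chromosomes destroys the quasispecies.

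As in [3, 4], we use monotone bounding processes, the ideas of Freidlin and Wentzell [10], and the entropy $\ell\ln\kappa$ of the neutral phase. Three difficulties are new. First, the distances to the master sequence do not form a Markov chain, because parents can share mutations. We restart the bounding processes in sliding time windows, inside which sharing is negligible. Second, the limiting dynamics is infinite dimensional. We must rule out intermediate attractors, as well as cheap paths along which the whole population slowly descends from infinity. Third, the factor $\kappa^{-\ell}$ and the formation cost have to be shown to multiply.

Sections 2 and 3 contain the model and the results, and Section 4 the coupling. Sections 5 and 6 are deterministic: they treat the limiting dynamics and its costs. The bounding processes are studied in Section 7 and the neutral phase in Section 8. Section 9 concludes the proof.

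## 2. The model

Let $\mathcal A$ be an alphabet with $\kappa\ge2$ letters. A chromosome is an element of $\mathcal A^\ell$ and a population is an $m$-tuple of chromosomes. We fix a master sequence $w^*$, of fitness $\sigma>1$. Every other chromosome has fitness $1$. We set $s=\sigma-1$.

Given the generation $X_n$, the $m$ chromosomes of $X_{n+1}$ are produced independently, each in three steps.

*Selection.* Two parents are drawn from $X_n$, with replacement and with probabilities proportional to fitness.

*Recombination.* Each locus is copied from one parent or the other with probability $1/2$, independently of the other loci.

*Mutation.* Independently, each letter is replaced with probability $q\in\,]0,1-1/\kappa[$ by a uniform choice among the other letters.

The chain $(X_n)$ is irreducible and aperiodic. We denote by $\Theta$ the fraction of master sequences under its invariant probability measure.

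## 3. Main results

*Binary trees.* In a binary tree, every vertex has a left slot and a right slot, each of which is empty or contains a vertex. The root has depth $0$. For a tree $\tau$ with $|\tau|$ vertices, we set
$$Z(\tau)=\sum_{v\in\tau}2^{-\operatorname{depth}(v)},\qquad \Phi(z)=\sum_{\tau\text{ finite}}z^{|\tau|}e^{-aZ(\tau)}\quad(0\le z\le 1/4),\qquad \Lambda(a)=\Phi(1/4).$$
The function $\Lambda$ decreases from $\Lambda(0)=1$ to $0$. It satisfies $\Lambda(a)=e^{-a}(1+\Lambda(a/2))^2/4$ and $e^{-a}/4<\Lambda(a)<e^{-a}$ for $a>0$. We call $(\sigma,a)$ *admissible* if
$$(\sigma-1)\Lambda(a)>1 .$$
This forces $\sigma>2$. In that case we define $\beta^*\in\,]0,1/2[$ and $\rho^*$ by
$$s\,\Phi\big(\beta^*(1-\beta^*)\big)=1,\qquad \rho^*=\frac{1-\beta^*}{s\beta^*}.$$

*Load distributions.* The load of a chromosome is its Hamming distance to $w^*$. Let $\mathcal P$ be the set of probability measures on $\mathbb N\cup\{\infty\}$. It is a compact metrizable space, in which $x_n\to x$ means $x_n(k)\to x(k)$ for every finite $k$.

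For $\beta\in[0,1]$ and $x\in\mathcal P$, draw $h,h'$ independently with law $\beta x+(1-\beta)\delta_0$. Let $F_\beta(x)$ be the law of the independent sum
$$\operatorname{Binomial}(h+h',1/2)+\operatorname{Poisson}(a),$$
which is $\infty$ if $h+h'=\infty$. We set
$$\beta(x)=\frac1{1+s\,x(0)},\qquad F(x)=F_{\beta(x)}(x).$$
Apart from the value $\infty$, this is the classical recursion for the load in an infinite sexual population; see Kondrashov [13]. For admissible parameters, we will see that $F^n(\delta_0)$ converges to a law $x^*$ with $x^*(0)=\rho^*$. We denote by $\mathcal B^+$ and $\mathcal B^-$ the sets of points whose orbits converge to $x^*$ and to $\delta_\infty$, respectively.

*Costs.* Let $H(\cdot\,|\,\cdot)$ be the relative entropy. The cost of a path $(x_t)$ in $\mathcal P$ is $\sum_tH(x_{t+1}\,|\,F(x_t))$. Let $V(x,B)$ be the infimum of the costs of the finite paths from $x$ to the set $B$. With $e_p=p\delta_0+(1-p)\delta_\infty$, we define
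$$\psi_f=\lim_{p\downarrow0}V(e_p,\mathcal B^+),\qquad \psi_d=\lim_{p\uparrow1}V(e_p,\mathcal B^-),\qquad \psi(\sigma,a)=\psi_d-\psi_f .$$
We will show that both limits are monotone and finite. For parameters which are not admissible, we set $\psi=-\infty$.

**Theorem 3.1.** *Let $\sigma>1$, and suppose that*
$$\ell,m\to+\infty,\qquad \ell q\to a\in\,]0,+\infty[,\qquad m/\ell\to\alpha\in[0,+\infty].$$

- *If $\alpha\,\psi(\sigma,a)<\ln\kappa$, then $\Theta\to0$ in probability. If moreover $\alpha<+\infty$, then $P(\Theta=0)\to1$.*
- *If $\alpha\,\psi(\sigma,a)>\ln\kappa$, then $\Theta\to\rho^*$ in probability.*

The first case includes all the parameters which are not admissible. For $\alpha=+\infty$, the two conditions mean $\psi<0$ and $\psi>0$.

**Theorem 3.2.** *The function $\psi$ is nondecreasing in $\sigma$, and strictly decreasing in $a$ on the admissible set. Let $a_c(\sigma)=\sup\{a:\psi(\sigma,a)>0\}$, with $\sup\emptyset=0$.*

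1. *We have $\psi>0$ for $a<a_c$ and $\psi<0$ for $a>a_c$.*
2. *There is $\sigma_c\in\,]2,21]$ such that $a_c=0$ for $\sigma<\sigma_c$ and $a_c>0$ for $\sigma>\sigma_c$.*
3. *For $\sigma>2$, let $a_1$ be the solution of $(\sigma-1)\Lambda(a_1)=1$. Then*
$$\ln\frac{\sigma-1}{20}\le a_c<a_1<\ln(\sigma-1).$$

Thus the critical population size is $\ell\ln\kappa/\psi$ for $a<a_c$, and no population is large enough for $a>a_c$.

An infinite population started from $\delta_0$ behaves differently. It keeps its quasispecies for every $a<a_1$. For any $\sigma>1$, it also keeps at least one half of master sequences when $a\le s/(2\sigma+2)$. Indeed, under this condition, if $x$ has mean at most $1/2$, then $x(0)\ge1/2$, and the mean of $F(x)$ is at most $1/(\sigma+1)+a\le1/2$.

As in [4], the critical curve is given by a variational problem, and we make no claim on the curve itself. We do not treat partial recombination or linked loci.

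## 4. Lumping and monotonicity

We replace each chromosome by the set of loci where it differs from $w^*$. Any wrong letter becomes correct with the same probability $q/(\kappa-1)$, so we still have a Markov chain, again denoted by $(X_n)$. The master sequence is now $\emptyset$ and the load is the cardinality. For a population $\xi$, let $L(\xi)\in\mathcal P$ be the empirical measure of its loads, and let $\beta(\xi)=\beta(L(\xi))$.

*Coupling.* To each child of each generation we attach independent inputs:

- two uniform indices $J,J'\in\{1,\dots,m\}$;
- a uniform mask in $\{0,1\}^\ell$;
- uniform variables $S,S',U_1,\dots,U_\ell$ in $[0,1]$.

A *step with parameter $b$* from $\xi$ is performed as follows. The first parent is $\xi(J)$ if $S\le b$, and $\emptyset$ otherwise. The second parent is defined in the same way from $J',S'$. The mask performs the recombination. Finally the locus $j$ is made wrong if $U_j<q$ and correct if $U_j>1-q/(\kappa-1)$. In these two cases we say that it is *redrawn*.

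With $b=\beta(\xi)$, a parent equals $u$ with probability $\#\{i:\xi(i)=u\}(1+s1_{u=\emptyset})\beta(\xi)/m$. This is exactly the transition of $(X_n)$.

*Monotonicity.* Write $\xi\subset\xi'$ if $\xi(i)\subset\xi'(i)$ for all $i$. This relation is preserved by steps with the same inputs and with parameters $b\le b'$. It also implies $\beta(\xi)\le\beta(\xi')$. Hence the chain is monotone, and increasing $\sigma$ makes it smaller for $\subset$.

*The neutral process.* This is the process with $b=1$. The indices and the masks determine an ancestral line for each locus of each chromosome. Given them, different loci are independent. A locus which has been redrawn along its line is correct with probability $1/\kappa$, and its state does not depend on the initial population.

## 5. The dynamical system

Throughout Sections 5 to 8, the parameters are admissible. We write $x\preceq y$, and say that $x$ is *better* than $y$, if $x([0,k])\ge y([0,k])$ for all finite $k$. The law $F_\beta(x)$ is continuous and monotone in $(\beta,x)$, so $F$ is continuous and monotone. For $0<u\le1$, let $g_x(u)=\sum_{h<\infty}x(h)(1-u)^h$. Then
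$$g_{F_\beta(x)}(u)=e^{-au}\big(1-\beta+\beta g_x(u/2)\big)^2.\tag{5.1}$$

### 5.1. The two attractors

Let $\mathcal T$ be the random binary tree in which each slot is occupied independently with probability $\beta$. Let $Q_\beta$ be the mixed Poisson law with parameter $aZ(\mathcal T)$, with $Q_1=\delta_\infty$. We set $G(\beta)=Q_\beta(0)$.

**Lemma 5.1.** *Every fixed point of $F_\beta$ is worse than $Q_\beta$. If $0<\beta\le1/2$, then $Q_\beta$ is the only fixed point, and*
$$\frac{\beta\,G(\beta)}{1-\beta}=\Phi(\beta(1-\beta)).$$
*Moreover there is $b_0\in\,]1/2,1[$ such that $s\beta G(\beta)<1-\beta$ for $b_0\le\beta<1$.*

*Proof.* To sample $F_\beta^n(x)$, give the vertices of $\mathcal T$ at depth $n$ independent loads with law $x$. Give each shallower vertex a Poisson$(a)$ number of mutations. Transmit each mutation at depth $d$ to the root with probability $2^{-d}$.

Thus $F_\beta^n(\delta_0)\to Q_\beta$, which gives the first claim. If $\beta\le1/2$, the tree is finite almost surely, so $F_\beta^n(x)\to Q_\beta$ for every $x$. A given tree with $n$ vertices has probability $\beta^{n-1}(1-\beta)^{n+1}$, whence the formula.

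Let $\delta=1-\beta>0$. The variable $Z=Z(\mathcal T)$ has the law of $1+(BZ'+B'Z'')/2$, where $B,B'$ are Bernoulli$(\beta)$, $Z',Z''$ are copies of $Z$, and all four are independent. This gives $EZ=1/\delta$ and, by induction on the truncation depth, $\operatorname{Var}Z\le1/\delta$. Hence $P(Z\le1/(2\delta))\le4\delta$, and
$$G(\beta)=e^{-a}\big(\delta+\beta Ee^{-aZ/2}\big)^2\le\big(5\delta+e^{-a/(4\delta)}\big)^2=O(\delta^2).\qquad\square$$

We introduce two continuous monotone maps, which satisfy $F^+\preceq F\preceq F^-$:
$$F^+(x)=F_{\min(\beta(x),1/2)}(x),\qquad F^-(x)=F_{\max(\beta(x),b_0)}(x).$$

**Proposition 5.2.** *Uniformly on $\mathcal P$, the iterates of $F^+$ converge to $x^*=Q_{\beta^*}$ and the iterates of $F^-$ converge to $\delta_\infty$.*

*Proof.* For either map, the orbits of $\delta_0$ and $\delta_\infty$ are monotone, converge to fixed points, and enclose all the other orbits. So it suffices to identify the fixed points.

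Let $F^+(y)=y$ and $b=\min(\beta(y),1/2)$, so that $y=Q_b$. If $b=1/2$, then $y(0)=\Lambda(a)>1/s$ and $\beta(y)<1/2$, which is absurd. Hence $b=\beta(y)<1/2$. The relation $1/b=1+sG(b)$ then gives $b=\beta^*$ and $y(0)=\rho^*$.

Let $F^-(y)=y$ and $b=\max(\beta(y),b_0)$. If $b<1$, then $y(0)\le G(b)<(1-b)/(sb)$, so $\beta(y)>b$, which is absurd. Hence $b=1$ and $y=\delta_\infty$. $\square$

The map $F$ agrees with $F^+$ near $x^*$ and with $F^-$ near $\delta_\infty$. Therefore both points are stable for $F$, and each attracts one of its neighbourhoods uniformly. In particular $\mathcal B^+$ and $\mathcal B^-$ are open.

A point is in $\mathcal B^+$ if and only if $\beta\le1/2$ eventually along its orbit. So any point better than a point of $\mathcal B^+$ is in $\mathcal B^+$, and in particular $\delta_0\in\mathcal B^+$. Any point worse than a point of $\mathcal B^-$ is in $\mathcal B^-$.

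### 5.2. Invasion by infinite loads

For $x\in\mathcal P$ and $z\ge0$, let $x^{[z]}=(x+z\delta_\infty)/(1+z)$. When the population has law $x^{[z]}$, a parent comes from the component $x$ with probability $1/(1+\beta(x)z)$. Hence
$$F\big(x^{[z]}\big)=F(x)^{[z']},\qquad z'=2\beta(x)z+\beta(x)^2z^2.\tag{5.2}$$
Every $x\ne\delta_\infty$ is uniquely of the form $\gamma^{[z]}$ with $\gamma$ a law on $\mathbb N$. We call $\gamma$ its *finite part* and $z$ its *odds*, and we set $p(x)=x(\mathbb N)$. By (5.2), the finite part evolves autonomously under $F$, and
$$p(F(x))\le\sigma^2p(x)^2.\tag{5.3}$$
Let $z^\dagger=(1-2\beta^*)/\beta^{*2}$. The point $(x^*)^{[z]}$ is in $\mathcal B^+$ if $z<z^\dagger$, and in $\mathcal B^-$ if $z>z^\dagger$.

A *complete orbit* is an orbit of $F$ indexed by $\mathbb Z$. Its points are worse than $F^k(\delta_0)$ for every $k$, hence worse than $x^*$. If they differ from $\delta_\infty$, their finite parts form a complete orbit as well.

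The next lemma excludes intermediate attractors. Its proof uses a contraction in the projective metric, an idea which goes back to Birkhoff [1].

**Lemma 5.3.** *If $y\notin\mathcal B^+$ lies on a complete orbit, then $(1-\theta)y+\theta\delta_\infty\in\mathcal B^-$ for every $\theta\in\,]0,1[$.*

*Proof.* We may suppose $y\ne\delta_\infty$. The orbits of $y$ and of the perturbed point have the same finite parts $\gamma_n$. Let $z_n<\tilde z_n$ be their odds. We must show that $\tilde z_n\to\infty$. Set $\beta_n=\beta(\gamma_n)$ and $\pi_n=\prod_{0\le t<n}2\beta_t$. Note that $0<\gamma_n(0)\le\rho^*$.

Suppose first that $\inf\pi_n>0$. By (5.2),
$$\tilde z_{n+1}/\pi_{n+1}=(\tilde z_n/\pi_n)(1+\beta_n\tilde z_n/2).$$
So $\tilde z_n$ is bounded away from $0$. Since $\beta_n\ge1/\sigma$, the same identity shows that $\tilde z_n\to\infty$.

Suppose next that $\inf\pi_n=0$. Let $R_n(u)=g_{\gamma_n}(u)/g_{\gamma_n}(1)$, and define $R^*$ in the same way from $x^*$. Both functions take values in $[1,1/\gamma_n(0)]$. By (5.1),
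$$R_{n+1}(u)=e^{a(1-u)}\Big(\frac{s+R_n(u/2)}{s+R_n(1/2)}\Big)^2,$$
and $R^*$ is a fixed point of this recursion. Let $l_n=\ln(R_n/R^*)$ and $\Delta_n=\sup l_n-\inf l_n$.

The derivative of $t\mapsto\ln(s+e^t)$ lies in $[0,\beta_n]$ when $e^t\le1/\gamma_n(0)$. Since $l_n(1)=0$, the function $\ln(s+R_n)-\ln(s+R^*)$ takes its values in $[\beta_n\inf l_n,\beta_n\sup l_n]$. Hence $\Delta_{n+1}\le2\beta_n\Delta_n$, and $\Delta_n\le\pi_n\Delta_0$.

Along a subsequence, $R_n\to R^*$ uniformly on $]0,1]$. Letting $u\to0$ gives $\gamma_n(0)\to\rho^*$, and therefore $\gamma_n\to x^*$ along this subsequence. As $\mathcal B^+$ is open, the whole sequence $\gamma_n$ converges to $x^*$, and $\beta_n\to\beta^*<1/2$.

Since $y\notin\mathcal B^+$, the odds $z_n$ do not tend to $0$. By (5.2) they are then bounded away from $0$. The ratio $r_n=\tilde z_n/z_n>1$ satisfies
$$r_{n+1}=r_n\,\frac{2+\beta_nr_nz_n}{2+\beta_nz_n},$$
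so it tends to infinity. $\square$

## 6. The cost function

We use the following standard facts. Relative entropy is jointly convex and lower semicontinuous, and it decreases under Markov kernels. In particular, the cost of a pointwise limit of paths is at most the lower limit of their costs.

A path of finite cost which reaches $\delta_\infty$ stays there. Along a path of finite cost, the distance from $x_{t+1}$ to $F(x_t)$ tends to $0$, by Pinsker's inequality. Hence each of its limit points, at $+\infty$ or at $-\infty$, lies on a complete orbit made of limit points.

Let $I(t\,|\,p)$ be the relative entropy of Bernoulli laws. If $x,x'$ have finite parts $\gamma,\gamma'$, then (5.2) gives
$$H(x'\,|\,F(x))=I\big(p(x')\,|\,p(F(x))\big)+p(x')\,H(\gamma'\,|\,F(\gamma)).\tag{6.1}$$

### 6.1. Comparison of paths

**Lemma 6.1.** *Suppose that $H(y\,|\,\nu)<\infty$. If $\nu'\preceq\nu$, there is $y'$ such that*
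$$y'\preceq y,\qquad y'\preceq\nu',\qquad H(y'\,|\,\nu')\le H(y\,|\,\nu),$$
$$y'(0)-y(0)\ge(1-y(0))\,(\nu'(0)-\nu(0)).$$
*If $\nu'\succeq\nu$, there is $y'\succeq y$ with $H(y'\,|\,\nu')\le H(y\,|\,\nu)$.*

*Proof.* Let $f$ be the composition of $dy/d\nu$ with the quantile function of $\nu$. It is a density on $]0,1[$ and $\int f\ln f=H(y\,|\,\nu)$. Let $\tilde f$ be its nonincreasing rearrangement and $\chi(t)=\int_0^t\tilde f$. The function $\chi$ is concave, and $\chi(t)\ge\max(t,\int_0^tf)$.

Let $y'$ be the image of $\tilde f(t)\,dt$ under the quantile function of $\nu'$, so that $y'([0,k])=\chi(\nu'([0,k]))$. The first three claims follow. The fourth follows from $1-\chi(t')\le(1-\chi(t))(1-t'+t)$ for $t\le t'$. For the last statement, use the nondecreasing rearrangement. $\square$

By induction we obtain a *comparison principle*. Consider a path of finite cost, the cost being computed with a sequence of monotone maps. If the starting point and the maps are replaced by better ones, there is a better path whose cost is not larger. The same holds with "worse". In particular, the limits defining $\psi_f$ and $\psi_d$ are nondecreasing limits.

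We can also *normalize* a path from $e_p$ which avoids $\delta_\infty$. After each comparison step, apply Lemma 6.1 to the finite part, with $\nu=\nu'=F(\gamma_t)$. By (6.1) the cost does not increase. The result is a better path from $e_p$ whose finite parts satisfy $\gamma_{t+1}\preceq F(\gamma_t)$, hence $\gamma_t\preceq x^*$.

**Lemma 6.2.** *Let $(x_t)_{0\le t\le T}$ be a path, let $\theta\in\,]0,1[$, and let $\theta_t=\theta2^{t-T}$. The cost of the path $x'_t=(1-\theta_t)x_t+\theta_t\delta_\infty$ exceeds the cost of $(x_t)$ by at most $2\theta\ln(2\sigma)$.*

*Proof.* By (5.2), $F(x'_t)=(1-\epsilon)F(x_t)+\epsilon\delta_\infty$ with $\theta_t/\sigma\le\epsilon\le2\theta_t=\theta_{t+1}$. Hence
$$H(x'_{t+1}\,|\,F(x'_t))\le H(x_{t+1}\,|\,F(x_t))+I(\theta_{t+1}\,|\,\epsilon),$$
and the last term is at most $\theta_{t+1}\ln(2\sigma)$. $\square$

### 6.2. Leaving the quasispecies

**Proposition 6.3.** *For $C<\psi_d$, there is a neighbourhood $\mathcal U$ of $x^*$ such that every infinite path starting in $\mathcal U$, with cost at most $C$, has $x^*$ as a limit point.*

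*Proof.* Choose $\theta>0$ such that $V(e_p,\mathcal B^-)>C+4\theta\ln(2\sigma)$ for $1-2\theta\le p<1$. Let $y_0=(1-\theta)F^n(\delta_0)+\theta\delta_\infty$.

For $n$ large, all the points of some neighbourhood $\mathcal U$ of $x^*$ are better than $y_0$. Indeed, choose $k_0$ with $x^*([0,k_0])>1-\theta$. It suffices that $x([0,k_0])>1-\theta$ and $x([0,k])>y_0([0,k])$ for $k<k_0$. These finitely many strict inequalities hold at $x=x^*$ when $n$ is large. By Lemma 6.2, $y_0$ is reached from $e_{1-\theta2^{-n}}$ at cost at most $2\theta\ln(2\sigma)$.

Let $(x_t)$ contradict the statement. None of its limit points is in $\mathcal B^+$. By Lemma 5.3 and the openness of $\mathcal B^-$, there is $T$ with $(1-\theta)x_T+\theta\delta_\infty\in\mathcal B^-$. Go from $e_{1-\theta2^{-n}}$ to $y_0$, and continue with a path worse than $(x_t)_{t\le T}$, given by comparison. Apply Lemma 6.2 to the whole path. We obtain a path from some $e_p$, with $1-2\theta\le p<1$, to $\mathcal B^-$. Its cost is at most $C+4\theta\ln(2\sigma)$, a contradiction. $\square$

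### 6.3. Leaving the disordered state

A law close to $\delta_\infty$ may have all its mass on large finite loads. The next lemma shows that such a population cannot descend from infinity at a finite cost. Formation has to start from a small group.

**Lemma 6.4.** *If $(x_t)_{t\le0}$ has finite cost and $x_t\to\delta_\infty$ as $t\to-\infty$, then $\liminf_{t\to-\infty}p(x_t)=0$.*

*Proof.* Suppose not. By (6.1), for $t$ near $-\infty$, the finite parts $\gamma_t$ have summable costs $c_t=H(\gamma_{t+1}\,|\,F(\gamma_t))$. They converge to $\delta_\infty$. For $0<u\le\min(1,1/a)$, set $f(h)=(1-u)^h$, $A(h)=(1-u/2)^h$, and
$$\Gamma_t=\gamma_t(f),\qquad M_t=\gamma_t(A),\qquad v_t=\operatorname{Var}_{\gamma_t}(A),\qquad\rho_t=\gamma_t(0).$$
We will show that $\Gamma_t$ cannot cross a fixed interval close to $1$ at a small cost. The point is that recombination lowers $\Gamma_t$ by the variance $v_t$, which also controls its fluctuations.

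*One generation.* We drop the index $t$. Let $\nu=F(\gamma)$, $\tilde\gamma=\beta(\gamma)\gamma+(1-\beta(\gamma))\delta_0$ and $\tilde M=\tilde\gamma(A)$. Since $1-\beta(\gamma)\le s\rho$, we have
$$\Gamma\le M\le\tilde M\le1,\qquad\tilde M^2\le M^2+2s\rho,\qquad\operatorname{Var}_{\tilde\gamma}(A)\le v+s\rho .$$
For $0\le y\le y'<1$, we have $y'^h-y^h\le(y'-y)(1-y'^h)/(1-y')$. This yields
$$\gamma(A^2)\le\Gamma+\frac u3(1-\Gamma),\qquad B:=\tilde\gamma\big((1-u+u^2/2)^h\big)\le\tilde\gamma(A^2)+\frac u2 .$$
Using (5.1) at $u$ and at $2u-u^2$, together with $\tilde M^2\le B\le1$, we get
$$\nu(f)=e^{-au}\tilde M^2\le\Gamma-v+2s\rho+u\Big(\frac{1-\Gamma}3-\frac{a\Gamma^2}2\Big),$$
$$\operatorname{Var}_\nu(f)=e^{-2au+au^2}B^2-e^{-2au}\tilde M^4\le2(v+s\rho+u).$$

We now use the entropy inequality $\gamma_{t+1}(\varphi)\le c_t+\ln\nu(e^\varphi)$. Take $\varphi=\lambda(f-\nu(f))$ with $\lambda=\min(1/4,a/16)$. Since $e^y\le1+y+y^2$ for $y\le1$, we get $\Gamma_{t+1}\le\nu(f)+\lambda\operatorname{Var}_\nu(f)+c_t/\lambda$. Therefore
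$$\Gamma_{t+1}\le\Gamma_t-\frac{v_t}2+3s\rho_t+\frac{c_t}\lambda+u\Big(\frac{1-\Gamma_t}3-\frac{a\Gamma_t^2}2+2\lambda\Big).\tag{6.2}$$
The last bracket is always at most $1$. Fix $\varepsilon\in\,]0,1/4[$, depending only on $a$, such that it is at most $-a/8$ when $\Gamma_t\ge1-2\varepsilon$. Taking $\varphi=1_{\{0\}}$ gives also
$$\rho_{t+1}\le2\nu(0)+c_t\le2\sigma^2g_{\gamma_t}(1/2)^2+c_t.\tag{6.3}$$

*The crossing.* Choose $\eta>0$ such that
$$384s\sigma^2\eta/\varepsilon^2\le\min(1/2,a/8),\qquad(9s+1/\lambda)\eta<\varepsilon/2 .$$
Choose $t_1$ such that $\sum_{t<t_1}c_t\le\eta$ and $g_{\gamma_t}(1/2)\le\eta$ for $t\le t_1$. Finally choose $u\le\varepsilon/2$ so small that $\Gamma_{t_1}>1-\varepsilon$ and $2^{-\varepsilon/(4u)}\le u$.

Since $\Gamma_t\to0$ as $t\to-\infty$, there is a first time $t''\le t_1$ with $\Gamma_{t''}>1-\varepsilon$. Let $t'$ be the last time before $t''$ with $\Gamma_{t'}<1-2\varepsilon$.

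For $t'<t<t''$, we have $M_t^2\le\Gamma_t+u/3$, so $M_t\le1-\varepsilon/4$. On the other hand $A(h)\ge1-\varepsilon/8$ for $h\le\varepsilon/(4u)$. By Chebyshev's inequality, $g_{\gamma_t}(1/2)\le64(v_t+u)/\varepsilon^2$. With (6.3) and the choice of $\eta$, this gives
$$3s\rho_{t+1}\le v_t/2+au/8+3sc_t\qquad(t'<t<t'').$$
Sum (6.2) over $t'\le t<t''$. Use this bound, and $\rho_{t'},\rho_{t'+1}\le\eta$. We obtain
$$\varepsilon\le\Gamma_{t''}-\Gamma_{t'}\le u+(9s+1/\lambda)\eta<\varepsilon,$$
a contradiction. $\square$

We say that an infinite path *escapes* if $\delta_\infty$ is not a limit point as $t\to+\infty$.

**Lemma 6.5.** *If an escaping path from $e_p$ has cost at most $C<\infty$, then $V(e_p,\mathcal B^+)\le C$.*

*Proof.* Normalize the path. It still escapes, so its odds satisfy $\bar z=\liminf z_t<\infty$. The finite parts stay in a compact set of laws on $\mathbb N$, namely $\{\gamma\preceq x^*\}$. Hence the odds and the finite parts pass to the limit along convergent subsequences.

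Take a limit point with odds $\bar z$, and a complete orbit of limit points through it. All the odds on this orbit are at least $\bar z$. The finite parts are both better and worse than $x^*$, so they equal $x^*$. By (5.2), $\bar z\ge2\beta^*\bar z+\beta^{*2}\bar z^2$, that is, $\bar z\le z^\dagger$.

So for any small $\eta>0$ there is $t$ such that $F(x_t)=\gamma^{[z]}$ with $\gamma\preceq x^*$ and $z\le z^\dagger+\eta$. From $x_t$, step to $\gamma^{[\min(z,z^\dagger-\eta)]}$, which is in $\mathcal B^+$. By (6.1), the cost of this step tends to $0$ with $\eta$. $\square$

**Proposition 6.6.** *For $C<\psi_f$, there is a neighbourhood $\mathcal U$ of $\delta_\infty$ such that no path starting in $\mathcal U$, with cost at most $C$, escapes.*

*Proof.* Let $c(\mathcal U)$ be the infimum of the costs of the escaping paths starting in $\mathcal U$. Let $C_0$ be the supremum of $c(\mathcal U)$ over the open neighbourhoods of $\delta_\infty$. We suppose $C_0<\infty$ and we prove that $\psi_f\le C_0$.

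Take escaping paths $x^k$ with $x^k_0\to\delta_\infty$ and with costs tending to $C_0$. Fix an open neighbourhood $\mathcal K$ of $\delta_\infty$ whose closure is attracted uniformly. The path $x^k$ leaves $\mathcal K$, for otherwise it would have a limit point in $\mathcal B^-$ and would not escape. Let $t_k$ be its first exit time. Since a path of finite cost cannot leave $\delta_\infty$, lower semicontinuity gives $t_k\to\infty$.

Along a subsequence, $x^k_{t_k+t}\to x_t$ for every $t\in\mathbb Z$. The limit path has cost at most $C_0$. It satisfies $x_0\notin\mathcal K$ and $x_t\in\overline{\mathcal K}$ for $t<0$. An orbit which stays in $\overline{\mathcal K}$ at all negative times is constant and equal to $\delta_\infty$. Therefore $x_t\to\delta_\infty$ as $t\to-\infty$, and the cost $c$ of $(x_t)_{t\le0}$ is positive.

The limit path escapes. Otherwise, for any open $\mathcal U\ni\delta_\infty$, we could find $t>0$ such that $x^k_{t_k+t}\in\mathcal U$ for $k$ large. The remainder of $x^k$ escapes and costs at most $C_0-c/2$. This would give $c(\mathcal U)\le C_0-c/2$ for every $\mathcal U$, which is absurd.

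By Lemma 6.4, there are times $t$ with $p=p(x_t)>0$ arbitrarily small. Since $e_p\preceq x_t$, comparison gives an escaping path from $e_p$ with cost at most $C_0$. We conclude with Lemma 6.5. $\square$

### 6.4. Proof of Theorem 3.2

*General bounds.* Let $\theta_0=1/(4\sigma^2)$. By (5.3), the set $\{p(x)\le\theta_0\}$ is contained in $\mathcal B^-$. A step which leaves it costs at least $I(\theta_0\,|\,\theta_0/4)\ge\theta_0/2$.

Let $p^\dagger=1/(1+z^\dagger)=(\beta^*/(1-\beta^*))^2$. If $\theta>1-p^\dagger$, then $(1-\theta)F^n(\delta_0)+\theta\delta_\infty\in\mathcal B^-$ for $n$ large. With Lemma 6.2, we conclude that
$$\psi_f\ge\frac1{8\sigma^2},\qquad\psi_d\le2(1-p^\dagger)\ln(2\sigma).\tag{6.4}$$

To bound $\psi_f$ from above, start from $e_p$ and let $r_t=\min(1,2x_t(0))$. Take $x_{t+1}=F(x_t)$ if $F(x_t)(0)\ge r_t$. Otherwise raise the mass of $0$ to $r_t$ and rescale the other masses. This step costs at most $r_t\ln(r_t/F(x_t)(0))$. Since $F(x)(0)\ge e^{-a}x(0)^2$, this *doubling path* reaches $\delta_0$ at a cost bounded uniformly in $p$. Thus $\psi_f<\infty$.

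*Monotonicity.* Increasing $\sigma$ or decreasing $a$ makes $F$ better, enlarges $\mathcal B^+$ and shrinks $\mathcal B^-$. By comparison, $\psi_d$ does not decrease and $\psi_f$ does not increase.

We prove that $\psi_f$ is strictly increasing in $a$. Let $a<a'$ be admissible values, with maps $F$ and $F'$. For $p$ small, consider a normalized $F'$-path $(x_t)$ from $e_p$ to the basin of the quasispecies, with cost at most $\psi_f(a')+1$. Let $t+1$ be the first time when $p(x_{t+1})>\theta_0$. The positive constants $c_i$ below do not depend on $p$ or on the path.

By (5.3), (6.1) and the bound on the cost, we have $t\ge1$ and $p(x_{t-1})\ge c_0$. By normalization, $x_{t-1}(0)\ge c_0\rho^*(a')$. Build a better $F$-path $(y_k)_{k\le t}$ with Lemma 6.1. Since $F(y_{t-1})(0)\ge e^{a'-a}F'(x_{t-1})(0)$, that lemma gives $y_t(0)\ge x_t(0)+c_1$. Hence $\beta(y_t)\le\beta(x_t)-c_2$.

Couple $F(y_t)$ and $F'(x_t)$ monotonically, selecting the parents as in Section 4. As $x_t(\infty)\ge3/4$, the first load is $0$ and the second is $\infty$ with probability at least $c_3=(3c_2/4)^2e^{-a}$. Therefore
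$$F(y_t)\preceq(1-c_3)F'(x_t)+c_3\delta_0 .$$
By convexity, the entropy of $(1-c_3)x_{t+1}+c_3\delta_0$ relative to the right-hand side is at most $(1-c_3)H(x_{t+1}\,|\,F'(x_t))$. Lemma 6.1 then provides $y_{t+1}\preceq x_{t+1}$ and saves at least $c_3\theta_0/2$ on this step. Continuing by comparison, we get $\psi_f(a)\le\psi_f(a')-c_3\theta_0/2$. This proves the monotonicity statements and item 1.

*Negative values.* When $s\Lambda(a)\downarrow1$, we have $\beta^*\to1/2$ and $p^\dagger\to1$. By (6.4),
$$\psi<0\ \text{ near any point of the curve } s\Lambda(a)=1 .\tag{6.5}$$
Hence $a_c<a_1$. Moreover $\rho^*\le1$ gives $p^\dagger\ge1/s^2$. So (6.4) shows that $\psi<0$ for every $a$ when $\sigma$ is close enough to $2$.

*Positive values.* Suppose that $se^{-a}\ge20$. The parameters are then admissible. With $w=s\,x(0)$, we have
$$s\,F(x)(0)\ge se^{-a}\Big(\frac w{1+w}\Big)^2\ge5\min(w,1)^2 .$$
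The set $\{w\ge1\}$ is thus invariant and contained in $\mathcal B^+$. A step which leaves it costs at least $I(1/s\,|\,5/s)\ge(4-\ln5)/s$, so $\psi_d>2/s$.

Before the doubling path enters this set, each of its steps costs at most $\frac4{5s}\zeta\ln^+(1/\zeta)$, where $\zeta=5w/2$. The value of $\zeta$ at least doubles at each step. So the sum of the terms $\zeta\ln^+(1/\zeta)$ is at most $2/e+\sum_{j\ge2}j2^{-j}\ln2<2$. Hence $\psi_f\le8/(5s)<\psi_d$. Items 2 and 3 follow. $\square$

## 7. Bounding processes

*Asymptotic regime.* From now on, $\ell,m\to\infty$ and $\ell q\to a$. A statement holds *asymptotically* if it is true far enough along this limit. An event is *negligible* if, for every $C$, its probability is asymptotically at most $e^{-Cm}$.

### 7.1. Large deviations over a bounded time

**Proposition 7.1.** *Fix $T$ and continuous functions $b_t:\mathcal P\to[0,1]$. Let $Y_{t+1}$ be obtained from $Y_t$ by a step with parameter $b_t(L(Y_t))$. Suppose that $Y_0$ is deterministic, that $L(Y_0)\to x_0$, and that the smallest nonzero load in $Y_0$, if any, tends to infinity.*

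*Then $(L(Y_t))_{1\le t\le T}$ satisfies the large deviation principle with speed $m$ and rate function*
$$\sum_{0\le t<T}H\big(x_{t+1}\,|\,F_{b_t(x_t)}(x_t)\big).$$
*The upper bound holds uniformly when the inputs of a bounded number of children are frozen at arbitrary values.*

*Proof.* We first show that shared mutations are negligible. For a population $\xi$, let
$$f_K(\xi)=\max_j\frac1m\#\{i:\ j\in\xi(i),\ |\xi(i)|\le K\}.$$
We claim that $\{f_K(Y_t)>\eta\}$ is negligible for all $K$ and $\eta>0$. This is clear for $t=0$, and we proceed by induction.

Let $\epsilon(K,K')=P(\operatorname{Binomial}(K',1/2)\le K)$. If a parent has load larger than $K'$, the child has load at most $K$ with probability at most $\epsilon(K,K')+o(1)$. Hence, given $Y_t$, a child carries a given locus $j$ and has load at most $K$ with probability at most
$$\pi=q+2f_{K'}(Y_t)+\epsilon(K,K')+o(1).$$
If $f_K(Y_{t+1})>\eta$, then some child with load at most $K$ shares one of its loci with $\eta m-1$ other such children. Conditioning on that child, we bound the probability by $mK2^m\pi^{\eta m-O(1)}$, even in the presence of frozen children. By induction, taking $K'$ large makes $\pi$ as small as we wish outside a negligible event. The claim follows.

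Given $Y_t$, the loads of the unfrozen children are independent, with a common law $\nu_t$. The probability that the two parents have loads at most $K'$ and intersect is at most $K'f_{K'}(Y_t)$. If they are disjoint, with loads $h,h'\le K'$, the law of the child's load is within $o(1)$ of $\operatorname{Binomial}(h+h',1/2)+\operatorname{Poisson}(a)$. So, with $b=b_t(L(Y_t))$, we have for every $k$
$$\big|\nu_t(k)-F_b(L(Y_t))(k)\big|\le K'f_{K'}(Y_t)+2\epsilon(k,K')+o(1).$$
Thus $\nu_t$ and $F_b(L(Y_t))$ are arbitrarily close in $\mathcal P$ outside a negligible event.

Sanov's theorem [8] says that the empirical measure of $m$ independent samples from $\nu$ satisfies the large deviation principle with rate $H(\cdot\,|\,\nu)$. This remains true if the samples are drawn from laws converging to $\nu$. Indeed, after identifying the values above any fixed $K$, the two samples can be coupled so as to differ in at most $\eta m$ places outside a negligible event. We obtain the following one-step estimates, for $m$ large.

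- If $c<H(y\,|\,\nu)$, a small ball around $y$ has probability at most $e^{-mc}$, for all sampling laws close to $\nu$.
- If $c>H(y\,|\,\nu)$, any given ball around $y$ has probability at least $e^{-mc}$, for all sampling laws close enough to $\nu$.

We multiply these estimates along a path, using the continuity of $x\mapsto F_{b_t(x)}(x)$. For the lower bound, the radii are chosen backwards in time. This gives both bounds on small balls of $\mathcal P^T$, and compactness gives the full principle. Frozen children change the empirical measures by $O(1/m)$ only. $\square$

### 7.2. Persistence

Let $T,T'\ge1$. A time $n\ge T$ is *high* for a process or a path if $\beta<1/2$ at all the times $n-T,\dots,n-1$. It is *low* if $\beta>b_0$ at all these times. Let $\mathcal D$ be an open neighbourhood of $\delta_\infty$ which contains every law worse than one of its elements.

For each $n\ge T$, we start two processes at time $n-T$, with the same inputs as $X$.

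- The process $Y^{+,n}$ starts with all its loci wrong. It uses the parameter $\min(\beta,1/2)$ for $T$ steps, and $\beta$ afterwards.
- The process $Y^{-,n}$ starts with only master sequences. It uses the parameter $\max(\beta,b_0)$ for $T$ steps, and $\beta$ afterwards.

Here $\beta$ is evaluated at the current state of the process itself. By monotonicity, for $t\ge n-T$,
$$n\text{ high for }X\ \Rightarrow\ X_t\subset Y^{+,n}_t,\qquad\qquad n\text{ low for }X\ \Rightarrow\ Y^{-,n}_t\subset X_t.\tag{7.1}$$
Let $E^+_n$ be the event that $Y^{+,n}$ has a high time in $]n,n+T']$. Let $E_n^-$ be the event that $Y^{-,n}$ has a low time in $]n,n+T']$ and that its load distribution visits $\mathcal D$ during $[n,n+T']$. These events depend only on the inputs of the generations in $]n-T,n+T']$.

**Proposition 7.2.** *Let $C^+<\psi_d$, $C^-<\psi_f$ and $\eta>0$. There exist $T,T'$ such that, asymptotically,*
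$$P(E_n^+\text{ fails})\le e^{-mC^+},\qquad P(E_n^-\text{ fails})\le e^{-mC^-},$$
*even if the inputs of at most $2^{T+T'}$ children are frozen. Moreover, with probability tending to $1$, the fraction of master sequences throughout $[n,n+T']$ exceeds $\rho^*-\eta$ in $Y^{+,n}$ and is less than $\eta$ in $Y^{-,n}$.*

*Proof.* We treat $Y^{+,n}$ with $n=T$. Let $\mathcal U$ be an open neighbourhood of $x^*$ given by Proposition 6.3 for $C^+$. Choose $T_0$ such that $(F^+)^{T_0}(\mathcal P)\subset\mathcal U$. By compactness and lower semicontinuity, the $F^+$-paths with $T_0$ steps which end outside $\mathcal U$ have costs bounded away from $0$. So, for $T$ large, every $F^+$-path with $T$ steps and cost at most $C^+$ visits $\mathcal U$.

Consider an infinite path whose cost, computed with $F^+$ for $T$ steps and with $F$ afterwards, is at most $C^+$. After its visit to $\mathcal U$, it is better than an $F$-path starting in $\mathcal U$ with cost at most $C^+$. The latter has $x^*$ as a limit point, so it stays near $x^*$ during arbitrarily long and late intervals. Hence the original path has a high time after $T$.

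Having no high time in $]T,T+T']$ is a closed condition. By a diagonal extraction, there is $T'$ such that every path satisfying this condition costs more than $C^+$. Proposition 7.1 gives the required bound.

The process converges in probability to the path of cost zero. By Proposition 5.2 and the stability of $x^*$, this path stays as close to $x^*$ as we wish after time $T$, provided $T$ is large. This gives the last statement.

The argument for $Y^{-,n}$ is the same, with $F^-$, $\delta_\infty$ and Proposition 6.6. Long stays near $\delta_\infty$ provide both a low time and a visit to $\mathcal D$. $\square$

### 7.3. Formation and destruction

**Proposition 7.3.** *Fix $T$ and $\mathcal D$. The following hold asymptotically, uniformly in the initial population.*

1. *If $C>\psi_f$, there is a time $n_1=\ell^2+O(\ln m)$ which is high for $X$ with probability at least $\kappa^{-\ell}e^{-mC}$.*
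2. *If $C>\psi_d$, there is a time $n_1=O(\ln m)$ such that, with probability at least $e^{-mC}$, $n_1$ is low for $X$ and $L(X_{n_1})\in\mathcal D$.*

*Proof.* We create one suitable chromosome, grow its family, and then follow a path.

*The founder.* In case 1, $X$ is contained in the neutral process with the same starting point. So $X_{\ell^2}(1)=\emptyset$ with probability at least
$$\kappa^{-\ell}\big(1-(1-q)^{\ell^2}\big)^\ell\ge\kappa^{-\ell}/2 .$$
In case 2, let $K\to\infty$ so slowly that $P(\operatorname{Binomial}(\ell,q)\ge K)=e^{-o(m)}$. With at least this probability, $X_1(1)$ contains a set $B$ of $K$ loci. We call a chromosome a *member* if it equals $\emptyset$ in case 1, and if it contains $B$ in case 2.

*The family.* If the first $k$ chromosomes are members, a given child is a member with probability at least $(k/(\sigma m))^2(1-q)^\ell$. Fix $\theta\in\,]0,1[$ and let $k_j=\lceil\theta m2^{-j}\rceil$. We start from the first index $j$ with $k_j=1$. At each generation we pass from $k_j$ to $k_{j-1}$ members, placed in the first positions. Here $k_{j-1}\le4\theta m2^{-j}$ and $m/k_j\le2^j/\theta$. After $O(\ln m)$ generations we have $k_0$ members, with probability at least $e^{-m\epsilon(\theta)}$, where
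$$\epsilon(\theta)=4\theta\sum_{j\ge1}2^{-j}\big(2\ln(\sigma2^j/\theta)+2a\big)\xrightarrow[\theta\to0]{}0 .$$

*The path.* In case 1, the population is now contained in the one made of $k_0$ master sequences and $m-k_0$ entirely wrong chromosomes. The load distribution of the latter tends to $e_\theta$. In case 2, it contains the population made of $k_0$ copies of $B$ and $m-k_0$ master sequences, whose load distribution tends to $e_{1-\theta}$. Proposition 7.1 applies to both of these populations.

Take a path from $e_\theta$ to $\mathcal B^+$ with cost at most $\psi_f+\theta$, or from $e_{1-\theta}$ to $\mathcal B^-$ with cost at most $\psi_d+\theta$. Extend it at no cost until its final time has the required property. This property is open, so the large deviation lower bound applies. Monotonicity transfers the property to $X$. We conclude by taking $\theta$ small. $\square$

## 8. The neutral phase

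Let $X^0$ be the neutral process, started from its invariant measure and driven by the same inputs as $X$. By Section 4, $P(X^0_t(i)=\emptyset)=\kappa^{-\ell}$. If $X$ and $X^0$ coincide at some time, they continue to do so as long as $X^0$ contains no master sequence.

**Lemma 8.1.** *In the setting of Proposition 7.2, asymptotically, for all $t\le n+T'$,*
$$P\big(X^0_t\text{ contains }\emptyset,\ E_n^-\text{ fails}\big)\le m\,\kappa^{-\ell}e^{-mC^-}.$$

*Proof.* If $t\le n-T$, the two events are independent. Otherwise, fix $i$. Explore the pedigree of the $i$th child of generation $t$ through the indices $J,J'$, back to generation $n-T+1$. It contains at most $2^{T+T'}$ children. Their inputs, together with $X^0_{n-T}$, determine $X^0_t(i)$. Given this information, the other inputs of the window are still independent and keep their laws. So $E_n^-$ fails with conditional probability at most $e^{-mC^-}$. We sum over $i$. $\square$

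**Lemma 8.2.** *Suppose that $m=O(\ell)$ and let $\varepsilon>0$. We can choose $\mathcal D$ so that the following holds asymptotically. Whenever $L(X_0)\in\mathcal D$, with conditional probability at least $e^{-\varepsilon m}$ given $(X_0,X_0^0)$, the chain $X$ contains no master sequence at the times $1,\dots,\ell^3$, and $X_{\ell^3}=X^0_{\ell^3}$.*

*Proof.* Let $Y$ be the neutral process started from $X_0$, and let $\pi_t=P(Y_t(1)=\emptyset)$. A redrawn locus is wrong with probability at least $1/2$, so
$$\pi_t\le\Big(1-\tfrac12\big(1-(1-q)^t\big)\Big)^\ell\le e^{-at/5}+e^{-\ell/4}.$$
Next, follow the first parents back to time $0$. The ancestor reached is uniform, and each of its wrong loci is transmitted independently with probability at least $4^{-t}$. Hence $\pi_t\le g_{L(X_0)}(4^{-t})$.

We take $\mathcal D=\{x:g_x(4^{-t_0})<\delta\}$. Choosing $t_0$ large and then $\delta$ small, we make $\sum_{1\le t\le\ell^3}\pi_t$ as small as we wish.

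Condition on the indices and the masks. The events $\{Y_t(i)\ne\emptyset\}$ are nonincreasing in the independent variables $U$. By Harris' inequality [11], the probability of their intersection is at least the product of their probabilities. Each has probability at least $1-(1-q)^\ell\ge1-e^{-a/2}$. With $c=1/(1-e^{-a/2})$, Jensen's inequality then gives
$$P\big(Y\text{ contains no }\emptyset\text{ at the times }1,\dots,\ell^3\big)\ge\exp\Big(-cm\sum_{1\le t\le\ell^3}\pi_t\Big).$$

Independently, all the variables $S,S'$ of the first step are at most $\beta(X_0)$ with probability at least $e^{-2s\delta m}$. On these two events, $X=Y$ until time $\ell^3$. Finally $Y_{\ell^3}=X^0_{\ell^3}$ if all the $m\ell$ ancestral lines have been redrawn. This fails with probability at most $m\ell(1-q)^{\ell^3}$, which is negligible. $\square$

## 9. Synthesis

We prove Theorem 3.1. We start $X$ from its invariant measure, so that its fraction of master sequences has the law of $\Theta$ at every time. We suppose first that the parameters are admissible.

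*The case $\alpha\psi>\ln\kappa$.* Here $\ell=O(m)$. Choose $\psi_f<C'<C''<C^+<\psi_d$ with $\alpha(C''-C')>\ln\kappa$. Fix $\eta>0$, take $T,T'$ from Proposition 7.2, and set $n^*=\lfloor e^{mC''}\rfloor$.

Apply Proposition 7.3 on successive time blocks. Since $n^*\kappa^{-\ell}e^{-mC'}/n_1\to\infty$, there is a high time before $n^*-T'$ with probability tending to $1$. Since $n^*e^{-mC^+}\to0$, all the events $E^+_n$ with $T\le n\le n^*$ occur with probability tending to $1$.

By (7.1), high times then recur with gaps at most $T'$, so one of them lies in $[n^*-T',n^*]$. Applying the last statement of Proposition 7.2 to these $T'+1$ times, we get $P(\Theta>\rho^*-\eta)\to1$.

Conversely, $X$ contains the chain started from $m$ master sequences. By Proposition 7.1, the fraction of master sequences in the latter at a fixed time $n$ tends to $F^n(\delta_0)(0)$. This number converges to $\rho^*$ as $n\to\infty$. Hence $\Theta\to\rho^*$.

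*The case $\alpha=+\infty$, $\psi<0$.* Choose $\psi_d<C'<C''<C^-<\psi_f$ and $n^*=\lfloor e^{mC''}\rfloor$. The same argument, with low times and the second part of Proposition 7.3, gives $P(\Theta<\eta)\to1$.

*The case $\alpha<+\infty$, $\alpha\psi<\ln\kappa$.* Choose $C^-<\psi_f$, $C'>\psi_d$ and $\varepsilon>0$ such that
$$\alpha(C'-C^-+2\varepsilon)<\ln\kappa,\qquad\alpha\varepsilon<\ln\kappa .$$
Take $\mathcal D$ from Lemma 8.2, and then $T,T'$ from Proposition 7.2. Set
$$n_2=\ell^5\lceil e^{\varepsilon m}\rceil,\qquad n^*=\ell^5\lceil e^{(C'+\varepsilon)m}\rceil .$$
We call $t$ a *meeting* if $X_t=X_t^0$, and a *visit* if $L(X_t)\in\mathcal D$. Each of the following four events has probability tending to $1$.

(a) Some time $n_0\le n^*$ is both low and a meeting. Indeed, by Proposition 7.3 and Lemma 8.2, each block of $2\ell^3$ generations produces such a time with conditional probability at least $e^{-(C'+\varepsilon)m}$.

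(b) For every $n\in[T,n^*]$ such that $E_n^-$ fails, $X^0$ contains no master sequence during $[n-n_2,n+T']$. By Lemma 8.1, the complement has probability at most $n^*(n_2+T'+1)\,m\kappa^{-\ell}e^{-mC^-}$, which tends to $0$.

(c) Every interval $[n-n_2,n]\subset[0,n^*]$ in which any $2T'+1$ consecutive times include a visit contains a meeting. Indeed, such an interval offers at least $\ell^2e^{\varepsilon m}/2$ successive trials of Lemma 8.2. So the complement has probability at most $(n^*+1)e^{-\ell^2/2}$.

(d) $X^0$ contains no master sequence during $[n^*-n_2,n^*]$. The complement has probability at most $(n_2+1)m\kappa^{-\ell}$.

Suppose that these four events occur. Call a low time $n$ *regular* if $]n,n+T']$ contains a low time and $[n,n+T']$ contains a visit or a meeting. By (7.1), a low time $n$ is regular when $E_n^-$ occurs.

We first make an observation. Let $n\in[n_0,n^*]$, and suppose that all the low times in $[n_0,n[$ are regular. Then any $2T'+1$ consecutive times of $[n_0,n]$ include a visit or a meeting. By (c), or because $n_0$ itself is a meeting, there is a meeting in $[n-n_2,n]$.

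Now let $n$ be the first low time in $[n_0,n^*]$ which is not regular, if there is one. Then $E_n^-$ fails. By the observation and (b), $X_n$ equals $X^0_n$ and contains no master sequence. So $n$ is a meeting and $n+1$ is low. This makes $n$ regular, a contradiction.

Thus all the low times in $[n_0,n^*]$ are regular, and the observation gives a meeting in $[n^*-n_2,n^*]$. By (d), $X_{n^*}=X^0_{n^*}$ contains no master sequence. Hence $P(\Theta=0)\to1$.

*The remaining parameters.* Suppose that $(\sigma-1)\Lambda(a)\le1$. By (6.5), there is $\sigma'>\sigma$ such that $(\sigma',a)$ is admissible and $\psi(\sigma',a)<0$. By the monotonicity of Section 4, $\Theta$ is stochastically smaller for $\sigma$ than for $\sigma'$. The previous two cases apply to $\sigma'$, and this finishes the proof. $\square$

## References

[1] Birkhoff, G. (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* **85** 219–227.

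[2] Boerlijst, M. C., Bonhoeffer, S. and Nowak, M. A. (1996). Viral quasi-species and recombination. *Proc. R. Soc. Lond. B* **263** 1577–1584.

[3] Cerf, R. (2015). Critical population and error threshold on the sharp peak landscape for a Moran model. *Mem. Amer. Math. Soc.* **233**.

[4] Cerf, R. (2015). Critical population and error threshold on the sharp peak landscape for the Wright–Fisher model. *Ann. Appl. Probab.* **25** 1936–1992.

[5] Cerf, R. (2015). The quasispecies regime for the simple genetic algorithm with roulette-wheel selection. arXiv:1506.09081.

[6] Cerf, R. and Dalmau, J. (2022). *The Quasispecies Equation and Classical Population Models*. Springer, Cham.

[7] Dalmau, J. (2017). The Wright–Fisher model for class-dependent fitness landscapes. arXiv:1712.00279.

[8] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

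[9] Eigen, M. (1971). Self-organization of matter and the evolution of biological macromolecules. *Naturwissenschaften* **58** 465–523.

[10] Freidlin, M. I. and Wentzell, A. D. (1998). *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, New York.

[11] Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56** 13–20.

[12] Jacobi, M. N. and Nordahl, M. (2005). Quasispecies and recombination. arXiv:q-bio/0511051.

[13] Kondrashov, A. S. (1982). Selection against harmful mutations in large sexual and asexual populations. *Genet. Res.* **40** 325–332.

[14] Muñoz, E., Park, J.-M. and Deem, M. W. (2008). Quasispecies theory for horizontal gene transfer and recombination. arXiv:0810.2954.

[15] Ochoa, G. and Harvey, I. (1999). Recombination and error thresholds in finite populations. In *Foundations of Genetic Algorithms* **5** 245–264. Morgan Kaufmann, San Francisco.

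[16] Park, S.-C. and Krug, J. (2010). Bistability in two-locus models with selection, mutation, and recombination. arXiv:1001.1348.
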